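\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{leme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fait}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}
\newenvironment{preu}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{2mm}}

\def\p{{\mathbb{P}}}
\def\cN{{\mathcal{N}}}
\def\tcN{{\widetilde{\mathcal{N}}}}
\def\cO{{\mathcal{O}}}
\def\osp{\mathfrak{osp}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the connectedness theorem\\ for orthosymplectic Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leidwanger and Perrin proved that the Springer resolution of the odd nilcone of
$\osp(2n+1,2n)$ has connected fibers, except over the orbit of codimension 1. We
give a short proof which uses neither the classification of the orbits nor a
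decomposition of the fibers. It rests on the fact that an alternating form has
even rank.
\end{abstract}

\section*{Introduction}

Let $\cN_1$ be the cone of odd nilpotent elements of the complex Lie superalgebra
$\osp(2n+1,2n)$, with $n\geq1$. Gruson and Leidwanger \cite{GL} constructed a
resolution $\pi:\tcN_1\to\cN_1$ analogous to that of Springer (see section
\ref{sec-res}). The purpose of this note is to give an elementary proof of the
following theorem of Leidwanger and Perrin \cite[Theorem 0.2]{LP}.

\begin{theo}
\label{main}
For $X\in\cN_1$, the fiber $\pi^{-1}(X)$ is disconnected exactly when $X$ lies in
the unique orbit $\cO_1$ of codimension 1.
\end{theo}

The proof in \cite{LP}, which is the only earlier one we know of, starts from the
classification of the orbits by marked Young diagrams \cite{KP}. It computes how
the diagram changes at each step in the construction of a flag, decomposes the
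fiber accordingly, and joins every point by curves to a special piece of the
decomposition.

We need none of these steps. An element $X$ is given by a map $u:V_0\to V_1$ from
an orthogonal space to a symplectic one, and a point of $\pi^{-1}(X)$ is a
sequence of isotropic subspaces $E_1,F_1,E_2,\dots,E_n,F_n$. We choose $F_k$ and
$E_{k+1}$ \emph{together}, and look at $E_{k+1}$ \emph{first}. The subspace
$E_{k+1}$ then runs over a quadric in the projectivization of a space of odd
dimension, so this quadric is never a pair of points. Only the choice of $E_1$
can disconnect the fiber, which gives the following statement.

\begin{prop}
\label{prop-intro}
The connected components of $\pi^{-1}(X)$ are in bijection with those of the
quadric of isotropic lines in $\Ker u$.
\end{prop}

This is proved in section \ref{sec-conn}. In section \ref{sec-orb} we check that
the quadric is disconnected precisely on $\cO_1$. The description of $\cO_1$
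needed for this is taken as known in \cite{LP}; we prove it to keep the note
self-contained.

\section{Flags and quadrics}

Varieties are complex and may be reducible. A connected variety is by convention
non empty.

\subsection{The resolution}
\label{sec-res}

Let $V=V_0\oplus V_1$, where $V_0$ has dimension $2n+1$ and carries a non
degenerate symmetric form $\varphi$, and $V_1$ has dimension $2n$ and carries a
symplectic form $\psi$. The adjoint $u^*:V_1\to V_0$ of a linear map
$u:V_0\to V_1$ is defined by $\varphi(u^*y,x)=\psi(y,ux)$. The odd elements of
$\osp(2n+1,2n)$ are the endomorphisms $X=(u,u^*)$ of $V$, and $\cN_1$ consists of
the nilpotent ones. The group $G={\rm O}(V_0)\times{\rm Sp}(V_1)$ acts on $\cN_1$
by conjugation.

For $X\in\cN_1$, let $B_X$ be the projective variety of pairs of isotropic flags
$$0=E_0\subset E_1\subset\dots\subset E_n\subset V_0,\qquad
0=F_0\subset F_1\subset\dots\subset F_n\subset V_1,$$
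with $\dim E_i=\dim F_i=i$, such that
\begin{equation}
\label{eq-fibre}
u(E_i)\subset F_{i-1}\quad\textrm{and}\quad u^*(F_i)\subset E_i
\qquad\textrm{for all } i\in[1,n].\tag{\dag}
\end{equation}
The variety $\tcN_1$ consists of the triples $(X,(E_i),(F_i))$ satisfying
(\ref{eq-fibre}), and $\pi$ is the first projection, so that $\pi^{-1}(X)=B_X$.
By \cite[Th\'eor\`eme 1]{GL}, $\pi$ is a resolution of singularities of $\cN_1$.
We use this result only in section \ref{sec-orb}, to compute $\dim\cN_1$.

\subsection{Some basic facts about connectedness}

For a subspace $K$ of an orthogonal space, let $Q(K)\subset\p(K)$ be the variety
of isotropic lines in $K$. We recall two standard facts.

\begin{fait}
\label{fait-quad}
If $\dim K\geq2$, then $Q(K)$ is connected, unless $K$ is a non degenerate plane,
in which case it consists of two points.
\end{fait}

Indeed, $Q(K)$ is either $\p(K)$ or a quadric hypersurface. Hypersurfaces of
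$\p^r$ are connected for $r\geq2$, and a quadric in $\p^1$ has one or two points
according as its rank is 1 or 2.

\begin{fait}
\label{fait-comp}
A morphism $Y\to Y'$ of projective varieties whose fibers are all connected
induces a bijection on connected components.
\end{fait}

Indeed, the images of the finitely many components of $Y$ are closed and
connected, and they cover $Y'$. They are disjoint because each fiber lies in a
single component.

\section{Connectedness of the fibers}
\label{sec-conn}

The whole argument is contained in the following lemma.

\begin{leme}
\label{lem-cle}
Let $(U_0,\varphi)$ be a non degenerate orthogonal space of odd dimension at
least 3, let $(U_1,\psi)$ be a symplectic space, and let $v:U_0\to U_1$ be a
linear map such that $v^*v$ is nilpotent.

{\rm(i)} The variety $Q(\Ker v^*v)$ is connected.

{\rm(ii)} If $\dim U_1>\dim U_0$, the following variety is connected:
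$$Z(v)=\{(L_1,L_0)\in\p(U_1)\times Q(U_0)\ /\ v^*(L_1)=0\textrm{ and }
v(L_0)\subset L_1\}.$$
\end{leme}

\begin{preu}
(i) Put $A=v^*v$. The form $\varphi(Ax,x')=\psi(vx,vx')$ is alternating. Hence
$\im A$ is orthogonal to $\Ker A$, and $A$ has even rank, so $\dim\Ker A$ is odd.
If $\dim\Ker A\geq3$, Fact \ref{fait-quad} applies. If $\dim\Ker A=1$, then $A$
is nilpotent and non zero, so the line $\Ker A$ lies in $\im A$. This line is
therefore isotropic, and $Q(\Ker A)$ is a point.

(ii) The projection $(L_1,L_0)\mapsto L_0$ maps $Z(v)$ to $Q(\Ker v^*v)$. Let
$L_0\in Q(\Ker v^*v)$. If $v(L_0)\neq0$, the fiber over $L_0$ is the single point
given by $L_1=v(L_0)$. If $v(L_0)=0$, the fiber is $\p(\Ker v^*)$, which is non
empty since $\dim U_1>\dim U_0$. We conclude by (i) and Fact \ref{fait-comp}.
\end{preu}

We can now prove Proposition \ref{prop-intro}, together with its consequence.

\begin{theo}
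\label{theo-conn}
Let $X=(u,u^*)\in\cN_1$. The map $B_X\to Q(\Ker u)$ sending a pair of flags to
$E_1$ induces a bijection on connected components. The fiber $B_X$ has two
connected components if $\Ker u$ is a non degenerate plane, and is connected
otherwise.
\end{theo}

\begin{preu}
For $k\in[1,n]$, let $Y_k$ be the projective variety of partial isotropic flags
$(E_1,F_1,\dots,F_{k-1},E_k)$ satisfying the conditions of (\ref{eq-fibre}) which
involve only these subspaces. We have forgetful morphisms
$$B_X\to Y_n\to Y_{n-1}\to\cdots\to Y_1=Q(\Ker u).$$
By Fact \ref{fait-comp}, the first assertion will follow if all their fibers are
connected.

Fix a point of $Y_k$. We have $u(E_k)\subset F_{k-1}$ and
$u^*(F_{k-1})\subset E_k$, hence by adjunction
$u^*(F_{k-1}^\perp)\subset E_k^\perp$ and $u(E_k^\perp)\subset F_{k-1}^\perp$.
Thus $u$ induces a map
$$v:U_0=E_k^\perp/E_k\longrightarrow U_1=F_{k-1}^\perp/F_{k-1},$$
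its adjoint is induced by $u^*$, and $v^*v$ is nilpotent. Moreover
$\dim U_0=2(n-k)+1$ and $\dim U_1=\dim U_0+1$.

The choice of $F_k$ is that of a line $L_1=F_k/F_{k-1}$ in $U_1$ with
$v^*(L_1)=0$. For $k=n$ there is nothing more to choose, and the fiber is the non
empty projective space $\p(\Ker v^*)$. For $k<n$, the choice of $E_{k+1}$ is that
of an isotropic line $L_0=E_{k+1}/E_k$ in $U_0$ with $v(L_0)\subset L_1$. The
fiber is then $Z(v)$, which is connected by Lemma \ref{lem-cle}(ii).

It remains to count the components of $Q(\Ker u)$. If $\dim\Ker u\geq2$, this is
Fact \ref{fait-quad}. Otherwise $u$ is surjective, so $u^*$ is injective and
$\Ker u=\Ker u^*u$. Then $Q(\Ker u)$ is connected by Lemma \ref{lem-cle}(i).
\end{preu}

\begin{rem}
The varieties $Y_k$ come from \cite[proof of Theorem 1.12]{LP}, where the
subspaces are chosen one at a time, in the manner of Spaltenstein \cite{Sp} and
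van Leeuwen \cite{vL} for classical Lie algebras. With $F_k$ fixed, the choices
for $E_{k+1}$ can form a pair of points (see \cite[proof of Proposition
3.2]{LP}). Lemma \ref{lem-cle} removes this difficulty by letting $F_k$ move. The
map $u\mapsto u^*u$ on which it relies is classical, see \cite{KP} and \cite{GL}.
\end{rem}

\begin{rem}
For $\osp(2n-1,2n)$, Motorin \cite{Mo} showed that the sequences
$F_1,E_1,\dots,E_{n-1},F_n$ with $u^*(F_i)\subset E_{i-1}$ and
$u(E_i)\subset F_i$ also give a resolution of the odd nilcone. The same proof
applies, with a point in place of $Y_1$, and shows that all the fibers of this
resolution are connected.
\end{rem}

\section{The orbit $\cO_1$}
\label{sec-orb}

Theorem \ref{main} follows from Theorem \ref{theo-conn} and the next proposition,
which also reproves that $\cO_1$ exists and is unique.

\begin{prop}
\label{prop-orb}
The elements $X=(u,u^*)\in\cN_1$ for which $\Ker u$ is a non degenerate plane
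form a single $G$-orbit, and it is the only orbit of codimension 1.
\end{prop}

\begin{preu}
Every pair of isotropic flags is given by $E_i=\langle e_1,\dots,e_i\rangle$ and
$F_i=\langle f_1,\dots,f_i\rangle$ for some bases $(e_i)_{i\in[1,2n+1]}$ and
$(f_i)_{i\in[1,2n]}$ in which $\varphi$ and $\psi$ are antidiagonal. Since
$u^*(F_i)\subset E_i$ is equivalent to $u(E_i^\perp)\subset F_i^\perp$, condition
(\ref{eq-fibre}) reads
$$u(e_i)\in\langle f_1,\dots,f_{i-1}\rangle\qquad\textrm{for all } i\in[1,2n+1].$$
So $\tcN_1$ is a vector bundle of rank $n(2n+1)$ over an irreducible variety of
dimension $2n^2$, and $\dim\cN_1=4n^2+n=\dim G-n$. Elements as in the statement
exist: take $u(e_1)=u(e_{2n+1})=0$ and $u(e_i)=f_{i-1}$ for $i\in[2,2n]$. It is
therefore enough to show that their orbits have codimension 1, and that there is
at most one orbit of codimension 1.

\medskip

\emph{Codimensions.} Let $W\subset V$ be a non degenerate graded subspace of
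dimension $4n\pm1$ on which $X$ acts as a single Jordan block. The endomorphisms
of $W$ commuting with $X$ are the polynomials in $X$, and those preserving the
grading are the polynomials in $X^2$. As $X^2=(u^*u,uu^*)$ is skew-adjoint, the
skew-adjoint ones among the latter have the basis $X^2,X^6,\dots,X^{4n-2}$. The
stabilizer of $X\vert_W$ in the orthosymplectic group of $W$ thus has dimension
$n$.

If $u$ is surjective, then $\Ker X=\Ker u$ is a line and we can take $W=V$. The
orbit of $X$ has codimension 0.

If $K=\Ker u$ is a non degenerate plane, write $V_0=K\oplus K^\perp$ and take
$W=K^\perp\oplus V_1$. This space is stable under $X$ because $\im u^*=K^\perp$,
and $\Ker(X\vert_W)=\Ker u^*$ is a line because $u$ has rank $2n-1$. The
stabilizer of $X$ preserves $K$ and $W$, so it is the product of ${\rm O}(K)$ and
the stabilizer of $X\vert_W$. Its dimension is $n+1$, and the orbit of $X$ has
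codimension 1.

\medskip

\emph{Uniqueness.} Let $S\subset\tcN_1$ be defined by $u^*(F_1)=0$. In the bases
above, this says that the coefficient of $f_{2n}$ in $u(e_{2n+1})$ vanishes, so
$S$ is a subbundle of corank 1. Hence $\pi(S)$ is closed, irreducible and of
codimension at least 1 in $\cN_1$.

Let $X$ lie in an orbit of codimension 1. We have seen that $u$ is not
surjective, so there is a line $F_1\subset\Ker u^*$. Choose also
$E_1\in Q(\Ker u)$. If $n>1$, then $X$ induces an odd nilpotent element of
$\osp(2n-1,2n-2)$ on $E_1^\perp/E_1\oplus F_1^\perp/F_1$. Its fiber is non empty
by Theorem \ref{theo-conn}, so $(E_1,F_1)$ extends to a point of $B_X$. If $n=1$,
then $(E_1,F_1)$ is already such a point. In both cases $X\in\pi(S)$.

Every orbit of codimension 1 is therefore contained in $\pi(S)$, and is dense in
it for dimension reasons. Since an orbit is open in its closure, two such orbits
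meet, and so they are equal.
\end{preu}

\end{document}
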